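\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\def\bfP{{\mathbf P}}
\def\bfA{{\mathbf A}}
\def\bfN{{\mathbf N}}
\def\bfQ{{\mathbf Q}}
\def\bfF{{\mathbf F}}
\def\calO{{\mathcal O}}
\def\calC{{\mathcal C}}
\def\calP{{\mathcal P}}
\def\calT{{\mathcal T}}
\def\calN{{\mathcal N}}
\def\calH{{\mathcal H}}
\def\frY{{\mathfrak Y}}
\def\frC{{\mathfrak C}}
\def\frm{{\mathfrak m}}

\title{Non-compactifiable non-archimedean analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

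\begin{document}

\begin{abstract}
We show that Nagata's compactification theorem has no analogue for rigid or Berkovich analytic spaces, even if one restricts to smooth overconvergent spaces and asks only for a locally closed immersion into a proper space. Over any non-trivially valued ground field, and in any dimension $d\ge 2$, we construct such a space, with good quasi-projective reduction, from which every morphism to a proper analytic space is constant. This remains true after any extension of the ground field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
By a theorem of Nagata, a separated scheme of finite type over a field is an open subscheme of a proper one. The usual constructions of compactly supported cohomology and of coherent duality start from this fact. In non-archimedean geometry one works with substitutes. Huber's universal compactification \cite[\S5.1]{Hub} exists in great generality, but it is an adic space that is usually not of finite type. See \cite{Kob} for its description through formal models, and \cite[\S4]{McQ} for related questions on quasi-finite formal morphisms. Ayoub, Gallauer and Vezzani stay within spaces of finite type and use \emph{weak compactifications}, that is, locally closed immersions into proper spaces \cite[Definition~4.2.1]{AGV}. Every affinoid space has one. So does every compact separated connected quasi-smooth curve, since it is affinoid or projective \cite{FM}.

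There are two familiar reasons not to expect a literal analogue of Nagata's theorem. The first is transcendence. A family of curves of high genus over a disc, with Zariski dense moduli, cannot be a domain in a proper surface. Such a family is nevertheless locally closed in a projective space, so this does not obstruct a weak compactification. The second is that the gluing functions of a space need not converge beyond its boundary. This disappears if the space is \emph{overconvergent}, that is, an analytic domain in a separated space without boundary. So the form of Nagata's theorem that has a chance to be true is the following.

\begin{question}\label{question}
Let $X$ be a compact, quasi-smooth and overconvergent analytic space. Does $X$ admit a locally closed immersion into a proper analytic space?
\end{question}

We know of no earlier answer, although we also know of no place where a positive one is conjectured. It is not hard to rule out \emph{projective} targets. For example, there are neighborhoods of a rational curve with no non-constant meromorphic functions; see \cite{FL} for the complex case. But proper analytic spaces can themselves have no non-constant meromorphic functions, and the target in Question~\ref{question} may be arbitrarily singular and of any dimension.

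\subsection*{Main results}
We show that the answer is negative, and that there need not even be a non-constant morphism.

\begin{theorem}\label{mainth}
Let $k$ be a complete non-archimedean field with a non-trivial valuation, and let $d\ge2$. There exist a smooth, separated, geometrically connected $k$-analytic space $Y$ of dimension $d$ without boundary and a compact strictly analytic domain $X\subset Y$ such that:

(1) $X$ is the generic fiber of a smooth formal $k^\circ$-scheme whose special fiber is the complement in $\bfP^d$ of a linear subspace of codimension two.

(2) For any analytic extension $K/k$ and any proper $K$-analytic space $P$, all morphisms $X_K\to P$ and $Y_K\to P$ are constant.
\end{theorem}

In rigid-analytic terms, $Y$ is smooth and partially proper, and $X$ is a quasi-compact admissible open subset of $Y$. The bound $d\ge 2$ is sharp by \cite{FM}. Since arbitrary extensions $K/k$ are allowed, we also obtain a relative statement.

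\begin{corollary}\label{maincor}
Let $X$ be as in Theorem~\ref{mainth} and let $S$ be a non-empty $k$-analytic space. Then the projection $X\times S\to S$ is not a composition of a locally closed immersion with a proper morphism.
\end{corollary}

\begin{remark}
The result has two limitations. The space $Y$ is given by an explicit formula, but the coefficients in this formula are chosen by Baire's theorem. Also, the domain $X$ is not good, and we do not settle Question~\ref{question} for compact spaces that are in addition good.
\end{remark}

\subsection*{Methods and outline of the paper}
The proof is a count of parameters. In \S\ref{linesec} we attach to a sequence $c=(c_1,c_2,\dots)$ a neighborhood $Y$ of a projective line $L$ with ample normal bundle. In \S\ref{fieldsec} we prove a purely algebraic fact. If the formal completion of $Y$ along $L$ maps to a formal scheme defined over a field $F$, without contracting $L$, then $c$ has finite transcendence degree over $F$. The argument compares the morphism with its conjugates under automorphisms of the ground field.

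In \S\ref{spreadsec} we show that the completion of any proper space along a curve is defined over a \emph{small} field. This is a countable field obtained by specialization from one of countably many finite-dimensional families. The method here is the spreading out argument of Conrad and Gabber, as presented in \cite[Proposition~13.15]{BMS}. There are uncountably many small fields, but in \S\ref{gensec} we show that a generic $c$ has infinite transcendence degree over all of them at once. For this we use an auxiliary polynomial, in the manner of Siegel's lemma and of \cite{BP}. The three steps are combined in \S\ref{proofsec}.

\subsection*{Terminology and notation}
Analytic spaces are those of \cite{Ber93}. An \emph{analytic extension} of a valued field is a complete valued field containing it isometrically. We write $K^\circ$ for the valuation ring of $K$. A morphism of $K$-analytic spaces is \emph{constant} if it factors through a $K$-point of the target.

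Fix $\pi\in k$ with $0<|\pi|<1$, taking $\pi=p$ if $k$ has mixed characteristic $(0,p)$. The closed subfield $k_0\subseteq k$ generated by $\pi$ is $\bfQ_p$, $\bfF_p((\pi))$ or $\bfQ((\pi))$. Its valuation ring $O$ is a complete discrete valuation ring with uniformizer $\pi$. Our examples will be defined over $k_0$.

The set $O^\bfN$ of sequences $(c_n)_{n\ge1}$ carries the product topology. It is completely metrizable, so a meagre subset has non-empty complement.

\section{Neighborhoods of a line}\label{linesec}

\subsection*{Formal neighborhoods}
We use two systems of coordinates $(x,u)$ and $(y,v)$, where $u=(u_1,\dots,u_{d-1})$ and $v=(v_1,\dots,v_{d-1})$, and we set $w=u_1^2/x$. Let $K$ be any field and let $c\in K^\bfN$. The formulas
\begin{equation}\label{glue}
\varphi_c^*(y)=x^{-1}+\sum_{n\ge1}c_nw^n,\qquad \varphi_c^*(v_i)=u_i/x
\end{equation}
define a continuous homomorphism $\varphi_c^*\colon K[y^{\pm1}][[v]]\to K[x^{\pm1}][[u]]$. On the associated graded rings it induces an isomorphism that does not depend on $c$. In particular, $\varphi_c^*$ is an isomorphism.

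For $\ell\ge0$, let $L_\ell(c)$ be the proper $K$-scheme glued by $\varphi_c$ from the two charts
$$\Spec K[x,u]/(u)^{\ell+1}\quad\text{and}\quad\Spec K[y,v]/(v)^{\ell+1}.$$
We call them chart $0$ and chart $1$. The scheme $L=L_0(c)$ is $\bfP^1_K$, and we write $\frY(c)$ for the system of all $L_\ell(c)$.

Let $\calN_\ell$ be the ideal of $L_{\ell-1}(c)$ in $L_\ell(c)$, with $\calN_0=\calO_L$. It is a vector bundle on $L$ independent of $c$. It has frames $u^\alpha$ and $v^\alpha=x^{-\ell}u^\alpha$ on the two charts, where $|\alpha|=\ell$. Hence $\calN_\ell$ is a direct sum of copies of $\calO(-\ell)$, and it follows that
\begin{equation}\label{nofunctions}
H^0(L_\ell(c),\calO)=K\qquad\text{for all }\ell.
\end{equation}

\subsection*{Analytic neighborhoods}
Now let $c\in O^\bfN$. Write $|u|=\max_i|u_i|$, and consider the $k_0$-analytic spaces
$$U_0=\{|x|\le1,\ |u|<1\},\qquad U_1=\{|y|\le1,\ |v|<1\}.$$
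For $0<r<1$, let $U_0(r)$ and $U_1(r)$ be the closed polydiscs in them given by $|u|\le r$ and $|v|\le r$.

\begin{lemma}\label{Ylem}
The formulas \eqref{glue} define an isomorphism of the domain $\{|x|=1\}$ of $U_0$ onto the domain $\{|y|=1\}$ of $U_1$. The space $Y=Y_c$ obtained by gluing along it has the following properties.

(1) $Y$ is separated, geometrically connected, and locally isomorphic to open subsets of $\bfA^d$.

(2) The compact domains $Y(r)=U_0(r)\cup U_1(r)$ exhaust $Y$, and $Y(|\pi|)$ has a formal model as in Theorem~\ref{mainth}(1).

(3) The $\ell$-th infinitesimal neighborhood of the line $\{u=0\}\cup\{v=0\}$ in any $Y(r)$ is $L_\ell(c)^{\rm an}$.
\end{lemma}

\begin{proof}
We have $\varphi_c=\psi\circ\iota$, where
$$\iota(x,u)=(x^{-1},u/x),\qquad \psi(y,v)=\Big(y+\sum_{n\ge1}c_n(v_1^2/y)^n,\ v\Big).$$
Let $r<\rho\le1$, and consider the affinoid space $Q=\{\rho\le|y|\le\rho^{-1},\ |v|\le r\}$. On $Q$ we have $|\psi^*(y)/y-1|\le r^2/\rho^2<1$. The monomials form an orthogonal basis of $\calO(Q)$, so $\psi^*-{\rm id}$ has norm less than $1$. Thus $\psi$ is an automorphism of $Q$ that preserves $|y|$ and $v$. The case $\rho=1$ gives the first assertion, and $Y$ exists by \cite[1.3.3]{Ber93}.

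The restriction map from $\calO(U_0(r))\widehat\otimes\calO(U_1(r))$ to the functions on the affinoid $U_0(r)\cap U_1(r)$ is surjective. Indeed, $|\varphi_c^*(y)-x^{-1}|\le r^2$, so every Laurent monomial in $x,u$ is the image of a monomial of the same norm, up to a relative error of at most $r^2$. Hence $Y$ is separated. It is clearly geometrically connected.

The subsets $\{|x|<1\}$ and $\{|y|<1\}$ of $Y$ are open polydiscs. To cover the remaining points, take $r<\rho<1$ and set
$$V=\{\rho<|y|<\rho^{-1},\ |v|<r\}\subset\bfA^d.$$
Map the part $|y|\le1$ of $V$ to $U_1$ by $\psi$, and the part $|y|\ge1$ to $U_0$ by $\iota^{-1}$. These maps agree on $|y|=1$, and they identify $V$ with the open subset
$$\{\rho<|y|\le1,\ |v|<r\}\cup\{\rho<|x|\le1,\ |u|<r|x|\}$$
of $Y$. Letting $r$ tend to $1$ we obtain (1).

In the coordinates $u/\pi$ and $v/\pi$, the domain $Y(|\pi|)$ is glued from two unit polydiscs by a map congruent to $\iota$ modulo $\pi$. This gives a smooth formal model. Its special fiber is the total space of $\calO(1)^{d-1}$ on $\bfP^1$, which is the complement in $\bfP^d$ of a linear subspace of codimension two. This proves (2), and (3) is immediate from the definitions.
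\end{proof}

We also write $L$ for the line in (3). Whether a morphism is constant can be read off from this line.

\begin{lemma}\label{contractlem}
Let $K/k_0$ be an analytic extension and let $f\colon Y(r)_K\to P$ be a morphism to a separated $K$-analytic space. If $f$ is constant on $L$, then $f$ is constant.
\end{lemma}

\begin{proof}
Let $z\in P(K)$ be the image of $L$. The restriction of $f$ to an infinitesimal neighborhood of $L$ factors through an infinitesimal neighborhood of $z$, which is the spectrum of a finite local $K$-algebra. By \eqref{nofunctions} and GAGA, it factors through $z$. So the ideal of the closed subspace $f^{-1}(z)$ in $\calO(U_0(r)_K)$ lies in $\bigcap_\ell(u)^\ell=0$. The same holds on $U_1(r)_K$.
\end{proof}

\section{Fields of definition}\label{fieldsec}

In this section no valuations are involved. By a \emph{formal scheme} $\frC$ over a field $F$ we mean a sequence of closed immersions $C_0\subseteq C_1\subseteq\cdots$ of $F$-schemes of finite type, such that $C_\ell$ is the $\ell$-th infinitesimal neighborhood of $C_0$ in $C_m$ for all $m\ge\ell$. For an extension $K/F$ and $c\in K^\bfN$, a \emph{morphism} $\frY(c)\to\frC_K$ is a compatible sequence of $K$-morphisms $L_\ell(c)\to C_\ell\otimes_FK$.

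\begin{theorem}\label{fieldth}
Let $\frC$ be a formal scheme over $F$, let $K/F$ be an algebraically closed extension, and let $c\in K^\bfN$. Assume that there is a morphism $f\colon\frY(c)\to\frC_K$ whose restriction $\bar f$ to $L$ is not constant. Then $F(c_1,c_2,\dots)$ has finite transcendence degree over $F$.
\end{theorem}

\begin{proof}
Let $f_0$ and $f_1$ be the restrictions of $f$ to the two charts, so that $f_0=f_1\circ\varphi_c$ on the overlap. We say that two morphisms from a chart \emph{agree to order $\ell$} if they agree modulo $(u)^\ell$, respectively $(v)^\ell$.

Consider the sheaf
$$\calT=\calH om_{\calO_L}\big(\bar f^*\Omega^1_{(C_1)_K/K},\calO_L\big).$$
It is coherent and torsion-free, hence a vector bundle on $L$. It does not change if $C_1$ is replaced by any $C_\ell$ with $\ell\ge1$. So, if two morphisms from a chart to $\frC_K$ extend $\bar f$ and agree to order $\ell\ge1$, then their difference at the next order is a section of $\calT\otimes\calN_\ell$ over that chart. Fix $m\ge1$ such that
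\begin{equation}\label{vanish}
H^0(L,\calT\otimes\calN_\ell)=0\qquad\text{for all }\ell\ge m.
\end{equation}

Step 1. {\it The leading derivative of $f$.}
Let $\eta$ be the generic point of $L$, and let $B$ be the inverse limit of the local rings of the schemes $(C_\ell)_K$ at $\bar f(\eta)$. Then $f_1$ gives a homomorphism $f_1^*\colon B\to K(y)[[v]]$.

Let $\partial^{[i]}$ be the $i$-th Hasse derivative with respect to $y$. As $\bar f$ is not constant, there is a least $j\ge1$ with $\partial^{[j]}\circ f_1^*\ne0$. By the Leibniz rule and the minimality of $j$, this map is a $K$-derivation. Let $a\ge0$ be the largest integer such that its image lies in $(v)^a$. Its reduction modulo $(v)^{a+1}$ factors through the local ring of $(C_{a+1})_K$, and so it defines a non-zero rational section
$$\theta\in(\calT\otimes\calN_a)_\eta.$$

Step 2. {\it Conjugation.}
The restrictions of $f_0$ and $f_1$ modulo $(u)^m$ and $(v)^m$ are defined over a finitely generated extension $F'\subseteq K$ of $F$. Suppose that the theorem fails. Then there are infinitely many $n$ such that $c_n$ is transcendental over $F'(c_1,\dots,c_{n-1})$. Take such an $n$ with $2n>\max(a,m)$, and put $\ell_0=a+2jn$.

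Since $K$ is algebraically closed, it has an automorphism $\sigma$ over $F'(c_1,\dots,c_{n-1})$ with $\sigma(c_n)=c_n+1$. The formal scheme $\frC$ is defined over $F$, so conjugating $f$ by $\sigma$ gives a morphism $g\colon\frY(\sigma c)\to\frC_K$. Its restrictions $g_0$ and $g_1$ to the charts satisfy $g_0=g_1\circ\varphi_{\sigma c}$. By the choice of $F'$, they agree with $f_0$ and $f_1$ to order $m$.

The maps $\varphi_{\sigma c}^*$ and $\varphi_c^*$ coincide on the $v_i$, and
$$\Delta:=\varphi_{\sigma c}^*(y)-\varphi_c^*(y)\equiv w^n\pmod{(u)^{2n+1}}.$$
Taylor's formula gives
$$\varphi_{\sigma c}^*f_1^*-\varphi_c^*f_1^*=\sum_{i\ge j}\Delta^i\cdot\varphi_c^*\,\partial^{[i]}f_1^*.$$
The terms with $i>j$ vanish to order at least $2(j+1)n>\ell_0$. Therefore
\begin{equation}\label{taylor}
\varphi_{\sigma c}^*f_1^*-\varphi_c^*f_1^*\equiv w^{jn}\theta\pmod{(u)^{\ell_0+1}},
\end{equation}
where the right side is homogeneous of degree $\ell_0$ in $u$.

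Step 3. {\it The section $w^{jn}\theta$ is a \v Cech coboundary.}
Assume that $g_i$ and $f_i$ agree to order $\ell$ for $i=0,1$, where $m\le\ell\le\ell_0$. Let $D_i$ be their difference, a section of $\calT\otimes\calN_\ell$ over chart $i$. At the generic point we have
$$g_0^*-f_0^*=\varphi_{\sigma c}^*(g_1^*-f_1^*)+(\varphi_{\sigma c}^*-\varphi_c^*)f_1^*.$$
On graded pieces $\varphi_{\sigma c}^*$ is the transition map of $\calN_\ell$. If $\ell<\ell_0$, then \eqref{taylor} shows that $D_0=D_1$ on the overlap. By \eqref{vanish} both vanish, so $g_i$ and $f_i$ agree to order $\ell+1$. By induction we reach $\ell=\ell_0$, and then \eqref{taylor} gives
\begin{equation}\label{cobound}
w^{jn}\theta=D_0-D_1.
\end{equation}

Step 4. {\it Conclusion.}
Split $\calT$ into line bundles, and split each $\calN_\ell$ by monomials. Choose a non-zero component $h(x)\,\varepsilon\otimes u^\alpha$ of $\theta$. Here $h\in K(x)$ and $|\alpha|=a$, and $\varepsilon$ is a frame on chart $0$ of a summand $\calO(b)$ of $\calT$, such that $x^b\varepsilon$ is a frame on chart $1$. These data do not depend on $n$.

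Since $w^{jn}=x^{-jn}u_1^{2jn}$, the coefficient of $\varepsilon\otimes u^\alpha u_1^{2jn}$ in \eqref{cobound} gives
$$x^{-jn}h\in K[x]+x^{\,b-a-2jn}K[x^{-1}].$$
Thus $h$ is a Laurent polynomial with no terms of degree strictly between $b-a-jn$ and $jn$. This holds for arbitrarily large $n$, so $h=0$, a contradiction.
\end{proof}

\section{Spreading out of proper spaces}\label{spreadsec}

\subsection*{A countable list of families}
Let $\Omega$ be an algebraic closure of the field of rational functions in countably many variables over the residue field of $k_0$. Note that $\Omega$ is countable. Let $W$ be the ring of Witt vectors of $\Omega$ if $k_0=\bfQ_p$, and let $W=\Omega[[\pi]]$ otherwise. In all cases $W\supseteq O$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\Omega$.

Consider a closed immersion $\xi\colon\calC_\Omega\to\calP_\Omega$ of proper $\Omega$-schemes with $\dim\calC_\Omega\le1$. Up to isomorphism there are only countably many such $\xi$. Let $A$ be an artinian local $W$-algebra with residue field $\Omega$. A deformation of $\xi$ over $A$ is a morphism of flat $A$-schemes that reduces to $\xi$; it is automatically a closed immersion.

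This deformation problem satisfies Schlessinger's conditions, and its tangent space is finite-dimensional because both schemes are proper. See \cite{Sch} and \cite[Deformation Problems, \S Morphisms of Schemes]{Stacks}. So there are a complete noetherian local $W$-algebra $R=R_\xi$ with residue field $\Omega$ and a formal deformation $\calC_R\to\calP_R$ that is \emph{versal}. This means the following. Let $A'\to A$ be a surjection of artinian algebras as above, and take a deformation over $A'$. If its restriction to $A$ is identified with the pullback of the formal deformation along a map $R\to A$, then both the map and the identification lift to $A'$.

The $\ell$-th infinitesimal neighborhood of $\calC_R$ in $\calP_R$ is a proper formal $R$-scheme whose special fiber has dimension at most one. This fiber has an ample line bundle, which lifts because the obstructions lie in a second cohomology group. By Grothendieck's existence theorem \cite[III, 5.4.1 and 5.4.5]{EGA}, these neighborhoods and the inclusions between them are the completions of projective $R$-schemes
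$$E_0\subseteq E_1\subseteq E_2\subseteq\cdots.$$
This is a countable amount of finitely presented data, so it descends to a countable subring $R'_\xi\subseteq R_\xi$. We fix $R_\xi$, $R'_\xi$ and the descended data once and for all, for one $\xi$ in each isomorphism class.

\begin{definition}\label{smalldef}
Let $K/k_0$ be an analytic extension. A subfield $F\subseteq K$ is \emph{small} if $F=\Frac(s(R'_\xi))$ for some $\xi$ and some local homomorphism of $O$-algebras $s\colon R_\xi\to K^\circ$.
\end{definition}

\subsection*{Completions along curves}
The point of this definition is that the fixed list accounts for all proper spaces over all extensions of $k_0$.

\begin{theorem}\label{spreadth}
Let $K/k_0$ be an algebraically closed analytic extension whose residue field has infinite transcendence degree over the prime field. Let $P$ be a proper strictly $K$-analytic space, and let $C\subseteq P$ be a closed subspace of dimension at most one. Then there are a small subfield $F\subseteq K$ and a formal scheme $\frC=(C_\ell)$ over $F$, with all $C_\ell$ proper, such that the spaces $(C_\ell\otimes_FK)^{\rm an}$ form the system of infinitesimal neighborhoods of $C$ in $P$.
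\end{theorem}

\begin{proof}
By Raynaud's theorem \cite{BL}, $P$ is the generic fiber of a flat formal $K^\circ$-scheme $\calP$ that is topologically of finite presentation. The closure $\calC\subseteq\calP$ of $C$ is such a model of $C$. Formal models of proper spaces are proper \cite[Corollary~4.4]{Tem}. Write $\xi_n$ for the closed immersion $\calC\to\calP$ modulo $\pi^n$.

Step 1. {\it Reduction to the residue field $\Omega$.}
Each $\xi_n$ is finitely presented. So all $\xi_n$, together with their compatibilities, descend to the valuation ring of a countable algebraically closed subfield of $K$ containing $\pi$. Flatness and properness descend too, since an extension of valuation rings is faithfully flat. Enlarging this subfield, we may assume that its residue field has infinite transcendence degree, and so is isomorphic to $\Omega$. Let $K_1\subseteq K$ be its closure. From now on we view $\xi_n$ over $A_n=K_1^\circ/\pi^n$.

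There is an embedding of $O$-algebras $W\to K_1^\circ$ that induces an isomorphism of residue fields. To see this, lift a transcendence basis of the residue field to $K_1$. In equal characteristic, the algebraic closure of the field generated by the lifts maps isomorphically onto the residue field. In mixed characteristic, adjoin to $\bfQ_p$ the lifts and compatible systems of their $p$-power roots, and take the completed maximal unramified extension. We use this embedding to identify the residue field of $K_1$ with $\Omega$.

Step 2. {\it The classifying map.}
Let $\xi$ be the special fiber of $\calC\to\calP$, and let $R=R_\xi$. Every element of $A_n$ is the sum of a nilpotent element and an element coming from $W$. Hence $A_n$ is a filtered union of artinian local $W$-algebras with residue field $\Omega$.

We construct, by induction on $n$, compatible maps $s_n\colon R\to A_n$ with artinian image and compatible identifications of $\xi_n$ with the pullback of the versal deformation. By the limit theorems of \cite[IV, \S8 and 11.2.6]{EGA}, each $\xi_n$ descends to a deformation of $\xi$ over an artinian subalgebra $A'\subseteq A_n$. For $n=1$, apply versality to $A'\to\Omega$. For $n>1$, enlarge $A'$ so that its image $A$ in $A_{n-1}$ contains $s_{n-1}(R)$ and the identification at level $n-1$ is defined over $A$. Then apply versality to $A'\to A$.

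In the limit we obtain a local homomorphism $s\colon R\to K_1^\circ\subseteq K^\circ$ along which $\calC_R\to\calP_R$ pulls back to $\calC\to\calP$.

Step 3. {\it Passage to the generic fiber.}
Infinitesimal neighborhoods commute with base change. So the $\pi$-adic completion of $E_\ell\otimes_RK^\circ$ is the $\ell$-th neighborhood of $\calC$ in $\calP$. Since $E_\ell$ is proper, the generic fiber of this completion is $(E_\ell\otimes_RK)^{\rm an}$. The system $(E_\ell\otimes_RK)$ is defined over $F=\Frac(s(R'_\xi))$ by the choice of $R'_\xi$. The descended system is a formal scheme with proper terms, because this can be checked after extension to $K$.
\end{proof}

\section{Generic sequences}\label{gensec}

It is easy to find a sequence of infinite transcendence degree over one countable field. We need a single sequence that works for all the homomorphisms $s$ in Definition~\ref{smalldef}. This is possible because the rings $R_\xi$ have finite dimension.

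\subsection*{Interpolation}
We call a polynomial over $W$ \emph{primitive} if one of its coefficients is a unit. Such a polynomial cannot be very small on a whole ball.

\begin{lemma}\label{interlem}
Let $G\in W[T_1,\dots,T_N]$ be primitive and of degree less than $D$ in each variable, and put $\lambda=\lceil\log_2D\rceil$. Then any ball $z+\pi^\nu O^N$, with $z\in O^N$ and $\nu\ge 0$, contains a point $t$ such that
$$|G(t)|\ge|\pi|^{N(\nu+\lambda)D}.$$
\end{lemma}

\begin{proof}
Choose a set $S$ of $D$ elements of the form $\sum_{i<\lambda}\epsilon_i\pi^i$ with $\epsilon_i\in\{0,1\}$. They are pairwise incongruent modulo $\pi^\lambda$. So the Lagrange interpolation polynomials of the grid $z+\pi^\nu S^N$ have coefficients of absolute value at most $|\pi|^{-N(\nu+\lambda)D}$. Now $G$ is the linear combination of these polynomials given by its values on the grid, and $G$ has a coefficient of absolute value $1$.
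\end{proof}

\subsection*{Avoiding all small fields}
We now play this lower bound against an auxiliary polynomial.

\begin{theorem}\label{genth}
There is a meagre subset $\Sigma\subset O^\bfN$ with the following property. If $c\in O^\bfN$ is not in $\Sigma$, then $F(c_1,c_2,\dots)$ has infinite transcendence degree over $F$ for every analytic extension $K/k_0$ and every small subfield $F\subseteq K$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of sequences for which the conclusion fails. Take $c\in\Sigma$, with corresponding $K$, $\xi$ and $s$. Write $R=R_\xi$, let $\frm$ be its maximal ideal, and let $h=\dim R$. Choose $e\ge1$ such that all $c_n$ are algebraic over $F(c_1,\dots,c_e)$, and put
$$N=e+2h+1.$$
For $H\in R[T_1,\dots,T_N]$, let $H(s,c)\in K^\circ$ be the result of applying $s$ to the coefficients and substituting $T_i=c_i$.

For each $n$ with $e<n\le N$ there is a polynomial $Q_n\in R'_\xi[T_1,\dots,T_e][T_n]$ of positive degree in $T_n$, with leading coefficient $q_n$, such that $Q_n(s,c)=0$ and $q_n(s,c)\ne0$. Put $q=\prod q_n$. Since $\frm$ is finitely generated, there is an integer $\mu\ge1$ such that
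\begin{equation}\label{conditions}
Q_n(s,c)=0\ \ (e<n\le N),\qquad |q(s,c)|\ge|\pi|^\mu,\qquad |s(\frm)|\le|\pi|^{1/\mu}.
\end{equation}

There are only countably many choices of the data $(\xi,e,(Q_n),\mu)$. Fix one. Let $\Sigma_0\subseteq O^N$ be the set of $(c_1,\dots,c_N)$ that satisfy \eqref{conditions} for some $K$ and $s$. The projection $O^\bfN\to O^N$ is continuous and open, so it suffices to prove that $\Sigma_0$ is nowhere dense.

Let $\delta$ bound the degrees of all $Q_n$ in all variables, and let $D$ be a large integer. For $0\le i<D$, division by $Q_n$ gives a congruence
$$q_n^DT_n^i\equiv H_{n,i}\pmod{Q_n}.$$
Here $H_{n,i}\in R[T_1,\dots,T_e,T_n]$ has degree less than $\delta$ in $T_n$ and at most $\delta D$ in each other variable. Let $V$ be the free $W$-module of rank $D^N$ consisting of polynomials of degree less than $D$ in each of $T_1,\dots,T_N$. Define a $W$-linear map $\Phi\colon V\to R[T_1,\dots,T_N]$ by
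$$\Phi(T^\alpha)=T_1^{\alpha_1}\cdots T_e^{\alpha_e}\prod_{n>e}H_{n,\alpha_n}.$$
Then $q^DG\equiv\Phi(G)$ modulo $(Q_{e+1},\dots,Q_N)$ for all $G\in V$.

The image of $\Phi$ involves at most $C_1D^e$ monomials, where $C_1$ does not depend on $D$. The ring $R/\frm^{D^2}$ has length at most $C_2D^{2h}$, with $C_2$ also independent of $D$. This is also its length over $W$, since $R$ and $W$ have the same residue field. So $\Phi$ modulo $\frm^{D^2}$ takes values in a $W$-module of length at most $C_1C_2D^{N-1}$.

For large $D$ this is less than $D^N$, the length of $V/\pi V$. Hence the kernel is not contained in $\pi V$. In other words, there is a primitive $G\in V$ such that all coefficients of $\Phi(G)$ lie in $\frm^{D^2}$.

The restriction of any $s$ to $W$ preserves absolute values, as it sends $\pi$ to $\pi$ and units to units. Therefore \eqref{conditions} gives
$$|G(t)|\le|\pi|^{D^2/\mu-\mu D}\qquad\text{for all }t\in\Sigma_0.$$
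By continuity the same bound holds on the closure of $\Sigma_0$. If this closure contained a ball $z+\pi^\nu O^N$, then Lemma~\ref{interlem} would give
$$N(\nu+\lceil\log_2D\rceil)D\ge D^2/\mu-\mu D$$
for all large $D$, which is absurd.
\end{proof}

\section{Morphisms to proper spaces}\label{proofsec}

We can now prove a more precise form of the main theorem.

\begin{theorem}\label{finalth}
Let $c\in O^\bfN$ lie outside the meagre set $\Sigma$ of Theorem~\ref{genth}, let $Y=Y_c$, and let $0<r<1$. Then for any analytic extension $K/k_0$, any morphism $f\colon Y(r)_K\to P$ to a proper $K$-analytic space is constant.
\end{theorem}

\begin{proof}
Let $z\in P(K)$ be the image of the origin of $U_0(r)_K$. We must show that the closed subspace $f^{-1}(z)$ is all of $Y(r)_K$, and this can be checked after extending the ground field. So we may assume that $K$ is as in Theorem~\ref{spreadth} and that $P$ and $Y(r)_K$ are strictly analytic.

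Suppose that $f$ is not constant. By Lemma~\ref{contractlem}, it is not constant on $L$. The morphism $L\to P$ is proper, so by Kiehl's proper mapping theorem \cite{Kie} its image $C$ is a closed analytic curve. We give $C$ the reduced structure.

Take a small field $F\subseteq K$ and a formal scheme $\frC$ over $F$ as in Theorem~\ref{spreadth}. By Lemma~\ref{Ylem}(3), $f$ induces compatible morphisms
$$(L_\ell(c)\otimes_{k_0}K)^{\rm an}\to(C_\ell\otimes_FK)^{\rm an}.$$
Both sides are analytifications of proper $K$-schemes, so these morphisms are algebraic by GAGA \cite[\S3.4]{Ber90}. We obtain a morphism $\frY(c)\to\frC_K$ that is not constant on $L$. By Theorem~\ref{fieldth}, the field $F(c_1,c_2,\dots)$ has finite transcendence degree over $F$. This contradicts the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
By Baire's theorem there is a sequence $c\notin\Sigma$. Let $Y$ and $X$ be obtained from $Y_c$ and $Y_c(|\pi|)$ by extending the ground field to $k$. Lemma~\ref{Ylem} gives all the assertions except (2).

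Theorem~\ref{finalth} gives (2) for $X$. It also shows that a morphism $Y_K\to P$ is constant on each $Y_c(r)_K$. These domains form an increasing family whose interiors cover $Y_K$, so the morphism is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Suppose that $X\times S\to P\to S$ is such a factorization. Its fiber over a point $s\in S$ is a locally closed immersion of $X_{\calH(s)}$ into a proper $\calH(s)$-analytic space. This immersion is constant by Theorem~\ref{mainth}, which is impossible since $X$ has positive dimension.
\end{proof}

\begin{remark}
The obstruction is not visible at any finite level. Modulo any power of $\pi$, the formal model of $Y_c(|\pi|)$ is a separated scheme of finite type, so it has a compactification by Nagata's theorem. Also, $Y_0$ is an open subspace of $\bfP^d$, and the complement of $\Sigma$ is dense in $O^\bfN$. So the spaces of Theorem~\ref{mainth} occur as arbitrarily small deformations of a domain in projective space.
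\end{remark}

\begin{thebibliography}{Stacks}

\bibitem[AGV]{AGV} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022); arXiv:2010.15004.

\bibitem[Ber90]{Ber90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid spaces}, Math. Ann. \textbf{295} (1993), 291--317.

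\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES, 1961--1967.

\bibitem[FL]{FL} M. Falla Luza and F. Loray, \emph{Neighborhoods of rational curves without functions}, Math. Ann. \textbf{382} (2022).

\bibitem[FM]{FM} J. Fresnel and M. Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension 1 sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. \textbf{145} (1986), 159--210.

\bibitem[Hub]{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. E30, Vieweg, 1996.

\bibitem[Kie]{Kie} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[Kob]{Kob} M. Kobak, \emph{Compactifications of rigid analytic spaces through formal models}, arXiv:2306.09141.

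\bibitem[McQ]{McQ} M. McQuillan, \emph{Flattening and algebrisation}, arXiv:2412.00998.

\bibitem[Sch]{Sch} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tem]{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. \textbf{318} (2000), 585--607.

\end{thebibliography}

\end{document}
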